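\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title[Uniqueness for the Polaron Hydrogenic Atom]{Uniqueness and Level
Ordering for the Polaron Hydrogenic Atom in an Arbitrary Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every coupling, charge and field strength, a Fr\"ohlich polaron bound by
a Coulomb potential in a homogeneous magnetic field has a unique ground
state, and this state has zero angular momentum. The lowest energies of the
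angular momentum sectors are analytic in the parameters and form two strictly
increasing, concave sequences below the one-phonon threshold. Uniqueness
extends to a class of scalar quantized fields, massless ones included, and to
potentials increasing with the distance from the field axis.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A magnetic field destroys the positivity on which the usual proof
of uniqueness of a ground state rests. The conclusion can fail as well: there
are axially symmetric potentials whose ground state in a homogeneous field
has non-zero angular momentum \cite{LO}. In 1981 Avron, Herbst and Simon
proved that this does not happen for Hydrogen. Its ground state is
non-degenerate with zero angular momentum at every field strength, and its
binding energy increases with the field \cite{AHS}. The ordering and
concavity of the levels in the angular momentum were taken up later by Grosse
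and Stubbe \cite{GS} and by Baumgartner and Seiringer \cite{BS}.

In a polar semiconductor the electron of a Hydrogenic donor also interacts
with optical phonons, as described by Fr\"ohlich's model \cite{Fr}. Without a
magnetic field uniqueness and analyticity of its ground state are known
\cite{Lo2}. With a field, variational calculations suggested a phase
transition for the unbound polaron \cite{PD}, and Gerlach and L\"owen argued
that there is none \cite{GL1},\cite{GL2},\cite{Lo1}. More recent work treats
the limits of strong coupling \cite{GW} and strong field \cite{FG},\cite{Gh},
or the symmetry of minimizers in Pekar's classical approximation
\cite{GWY},\cite{WZ}. In \cite{Gh} Ghanta raised the question whether the
non-degeneracy and the other Hydrogenic properties of \cite{AHS} survive the
coupling to the quantized field. The one-particle proofs do not carry over.
They fix the angular momentum of the electron, and the electron now exchanges
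angular momentum with arbitrarily many phonons.

This paper proves the non-degeneracy for all values of the parameters. It
also determines the order, the concavity and the limit points of the lowest
levels of all angular momenta, proves monotonicity of the energy in the
field, and describes the shape of the electron density. No asymptotic regime
is involved.

\section{Model and Main Result}

\noindent Let $\cF$ be the symmetric Fock space over $L^2(\R^3)$, with vacuum
$\Omega$ and number operator $\cN$, and let $\cH:=L^2(\R^3)\otimes\cF$. With
$A(x)=\frac B2(-x_2,x_1,0)$ and $\Pi:=-i\nabla+A$ the polaron Hydrogenic atom
has the Hamiltonian
\begin{equation}\label{eq:H}
\HH=\Pi^2-\frac{\beta}{|x|}+\cN-\frac{\sqrt\alpha}{2\pi}\int_{\R^3}
\left(a_ke^{ik\cdot x}+a_k^\dagger e^{-ik\cdot x}\right)\frac{dk}{|k|}.
\end{equation}
Throughout $\alpha>0$, $B>0$ and $\beta\ge0$. Conjugation by $(-1)^{\cN}$
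gives the sign convention of \cite{Gh}. The Hamiltonian \eqref{eq:H} is a
special case of
\begin{equation}\label{eq:Hgen}
\HH=\Pi^2+V(x)+d\Gamma(\omega)-\phi(v_x),\qquad
\phi(v_x):=a(v_x)+a^\dagger(v_x),
\end{equation}
where $\hat v_x(k)=\hat v(k)e^{-ik\cdot x}$. Write
$z=x_1-ix_2=re^{i\theta}$. The assumptions on \eqref{eq:Hgen} are the
following.

\smallskip
\noindent\textbf{(F)} The function $\omega$ is finite and nonnegative, and it
is positive for $k\neq0$. There are positive measures $\sigma_t$ on
$[0,\infty)$, $t>0$, and $\sigma\ne0$ on $(0,\infty)$ such that
\[
e^{-t\omega(k)}=\int e^{-s|k|^2}\sigma_t(ds),\qquad
\hat v(k)=\int e^{-s|k|^2}\sigma(ds),
\]
and
\[
\|v\|_*^2:=\int_{|k|\le1}\frac{|\hat v|^2}{\omega}\,dk
+\int_{|k|>1}\frac{|\hat v|^2}{|k|^2}\,dk<\infty .
\]

\noindent\textbf{(V)} The potential $V\in L^{3/2}(\R^3)+L^\infty(\R^3)$ is
real and bounded above. It depends only on $(r,x_3)$ and is nondecreasing in
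$r$.
\smallskip

Fr\"ohlich's model satisfies (F) since
$|k|^{-1}=\pi^{-1/2}\int_0^\infty s^{-1/2}e^{-s|k|^2}ds$. So does the Nelson
model with $\omega=\sqrt{|k|^2+\mu^2}$, $\mu\ge0$, and
$\hat v=g\,\omega^{-1/2}e^{-|k|^2/\Lambda^2}$, $g>0$. The operator $\HH$ is
defined as a quadratic form in Appendix B.

Let $J$ be the sum of the operators $-i\partial_\theta$ for the electron and
for all phonons. Thus $-J$ is the total angular momentum about the field
axis, and the orbitals $z^me^{-Br^2/4}$ of the lowest Landau level have
$J=m\ge0$. The Hamiltonian commutes with $J$. For $m\in\Z$ set
\[
\cH_m:=\ker(J-m),\qquad E_m:=\inf\spec\left(\HH|_{\cH_m}\right).
\]
The first theorem carries the uniqueness theorem of Avron, Herbst and Simon
over to quantized fields. It needs no spectral gap.

\begin{thm}\label{thm:general}
Assume \textup{(F)} and \textup{(V)}. Then
\[
E_0\le E_1\le E_2\le\cdots\qquad\text{and}\qquad
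E_0\le E_{-1}\le E_{-2}\le\cdots .
\]
If $E_m$ is an eigenvalue of $\HH|_{\cH_m}$, it is simple. Suppose in
addition that $\partial_rV>0$ on a set of positive measure. Then each of the
above inequalities is strict whenever its right-hand side is an eigenvalue in
its own sector. In particular $\HH$ has up to a phase at most one ground
state, and this state lies in $\cH_0$.
\end{thm}

For the Hamiltonian \eqref{eq:H} let $\Sigma_m$ be the value of $E_m$ at
$\beta=0$, and let $\Sigma:=\Sigma_0$ be the energy of the unbound polaron.
The main result is the following.

\begin{thm}\label{thm:main}
Let $\HH$ be given by \eqref{eq:H} with arbitrary $\alpha,\beta,B>0$.
\begin{enumerate}
\item[(i)] The ground-state energy is a simple, isolated eigenvalue. The
ground state $\Psi$ has zero total angular momentum.
\item[(ii)] For every $m\in\Z$ the energy $E_m$ is a simple, isolated
eigenvalue of $\HH|_{\cH_m}$ and a real analytic function of
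$(\alpha,\beta,B)$. The sequences
\begin{align*}
E_0<E_1<E_2<\cdots&\ \nearrow\ \min\{E_0+1,\Sigma\}
=\inf\spec_{\rm ess}\HH,\\
E_0<E_{-1}<E_{-2}<\cdots&\ \nearrow\ E_0+1
\end{align*}
are both concave.
\item[(iii)] Both $E_0$ and $B-E_0$ are strictly increasing in $B$, and $E_0$
is a concave function of $B^2$.
\item[(iv)] The electron density is a mixture of prolate Gaussians: there is
a probability measure $\varpi$ on $\{(s,s'):0<s\le s'\}$ such that almost
everywhere
\[
\|\Psi\|_{\cF}^2(x)=\int\frac{1}{4\pi s\sqrt{4\pi s'}}
\exp\left(-\frac{r^2}{4s}-\frac{x_3^2}{4s'}\right)d\varpi(s,s').
\]
\end{enumerate}
For the unbound polaron $\Sigma_m=\Sigma$ when $m\ge0$. The sequence
$\Sigma_0,\Sigma_{-1},\Sigma_{-2},\dots$ is nondecreasing and concave, with
limit $\Sigma+1$.
\end{thm}

\noindent By the analyticity in (ii) the bound polaron undergoes no
transition as the field or the coupling is varied. The difference
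$E_{-1}-E_0$ is the frequency of the impurity-shifted cyclotron resonance.
For Hydrogen it exceeds $2B$, while here it stays below the phonon frequency
at every field. This is the pinning effect, known from experiment and
approximate theories \cite{JL},\cite{LR}. By Theorem \ref{thm:PF} below
$\Sigma_{-n}$ is the bottom of the spectrum seen by a bare electron in the
$n$-th Landau level. The last statement thus says that the Landau levels of
the polaron have decreasing spacings and accumulate at the one-phonon
threshold.

The quantity $B-E_0$ in (iii) is the energy gained from the Coulomb center
and the phonons together. At $\alpha=0$ it is the binding energy of
\cite{AHS}. Whether the ionization energy $\Sigma-E_0$ is monotone in $B$ is
not decided here.

The proof has three ingredients. The first is to expand the wave function in
Fourier series in the angles of \emph{all} particles. Nonnegativity of the
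coefficients defines a cone which, in contrast to the usual cones, is
preserved by the magnetic semigroup. This gives a Perron--Frobenius theorem
in each sector. Positivity of Fourier coefficients is familiar from Ginibre's
treatment of rotators \cite{Gi}, and the removal of a cutoff by monotonicity
follows Miyao \cite{Mi}.

The second ingredient compares different sectors. The generators of the
magnetic translations of the whole system shift $J$ by one. Their commutators
with $\HH$ involve only $e^{\pm i\theta}\partial_rV$, which preserves the
cone. For algebraic arguments of this kind in the one-particle problem cf.
\cite{BS},\cite{GS}.

The third is a magnetic version of the Gaussian representation of the polaron
due to Mukherjee and Varadhan \cite{MV}, cf. \cite{BP}. In the coordinate $z$
the magnetic phase becomes a real drift along the time axis. The matrix of
each Gaussian is then the Laplacian of a directed graph, so its determinant
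and the entries of its inverse are positive.

In Section 3 the Perron--Frobenius property is proved as Theorem
\ref{thm:PF}. In Section 4 neighboring sectors are compared in Theorem
\ref{thm:compare}, and Theorem \ref{thm:general} is deduced. In Section 5 a
bound state is found in every sector. In Section 6 the Gaussian
representation is developed, and in Section 7 Theorem \ref{thm:main} is
proved.

\section{Positivity in a Sector of Fixed Angular Momentum}

\noindent Phonon wave functions are taken in position space. With
$q=(r,x_3)$ the $n$-phonon component of $\Psi\in\cH$ is expanded as
\[
\Psi^{(n)}(x,y_1,\dots,y_n)=\sum_{l\in\Z^{n+1}}
\Psi^{(n)}_l(q_0,\dots,q_n)\,e^{i(l_0\theta_0+\dots+l_n\theta_n)},
\]
where the index $0$ refers to the electron. Then $\Psi\in\cH_m$ if and only
if all $l$ that occur satisfy $\sum l_j=m$. By Parseval's identity the
coefficients identify $\cH_m$ with the $L^2$-space of a $\sigma$-finite
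measure space, whose points are the triples $(n,l,q)$ up to permutations of
the phonons.

Positivity shall always refer to this identification. Thus $\Psi\succeq0$
means that all coefficients are nonnegative, and $\Psi\in\cH_m$ is
\emph{strictly positive} if all coefficients with $\sum l_j=m$ are positive
almost everywhere. Multiplication by $e^{ij\theta_0}U(q_0)$ with $j\in\Z$ and
$U\ge0$ bounded preserves positivity.

\begin{thm}\label{thm:PF}
Assume \textup{(F)} and \textup{(V)}. For $t>0$ the operator $e^{-t\HH}$ maps
every non-zero $F\succeq0$ in $\cH_m$ to a strictly positive vector. If $E_m$
is an eigenvalue of $\HH|_{\cH_m}$, it is simple and has a strictly positive
eigenvector. For every non-zero $F\succeq0$ in $\cH_m$ the support of the
spectral measure of $F$ begins at $E_m$, that is
\begin{equation}\label{eq:rate}
E_m=-\lim_{t\to\infty}t^{-1}\ln\langle F,e^{-t\HH}F\rangle .
\end{equation}
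\end{thm}

\noindent The proof uses the cutoff
$\hat v_\eps(k):=\int_{s>\eps}e^{-s|k|^2}\sigma(ds)$, with $\eps>0$ so small
that $v_\eps\neq0$. Since
$\hat v_\eps(k)\le\min\{\hat v(k),e^{-\eps|k|^2/2}\hat v(k/\sqrt2)\}$, both
$\hat v_\eps$ and $\omega^{-1/2}\hat v_\eps$ are in $L^2$, and
$\|v-v_\eps\|_*\to0$. In position space
\begin{equation}\label{eq:v}
v_{\eps,x}(y)=\int_{s>\eps}(2s)^{-3/2}e^{-|x-y|^2/4s}\,\sigma(ds).
\end{equation}
The kernel of $e^{-t\Pi^2}$ is given by Mehler's formula
\begin{equation}\label{eq:Mehler}
p_t(x,x')=\frac{e^{-(x_3-x_3')^2/4t}}{\sqrt{4\pi t}}\,
\frac{B}{4\pi\sinh Bt}\,e^{-c|z-z'|^2+b(z\bar z'-\bar zz')},
\end{equation}
where $b:=B/4$ and $c:=b\coth Bt>b$.

\begin{lem}\label{lem:kernels}
Each of the kernels $p_t(x,x')$, $e^{-|x-x'|^2/4s}$ and $v_{\eps,x}(x')$ has
an expansion $\sum_{l\in\Z}k_l(q,q')e^{il(\theta-\theta')}$ with
$k_l(q,q')>0$ for all $l$ and all $r,r'>0$. For the third kernel $k_l$
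increases as $\eps$ decreases.
\end{lem}

\begin{proof}
The first two kernels are positive functions of $(q,q')$ times
$\exp(az\bar z'+a'\bar zz')$ with $a,a'>0$. For $p_t$ one has $a=c+b$ and
$a'=c-b$. Expanding the exponential gives the claim, and the third kernel is
treated by \eqref{eq:v}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PF}]
Adding a constant, assume $V\le0$. Let $\HH_{\rm f}:=\Pi^2+d\Gamma(\omega)$.
By (F) the one-phonon operator $e^{-t\omega}$ is a mixture of heat operators
and the identity. Lemma \ref{lem:kernels} therefore shows that
$e^{-t\HH_{\rm f}}$, $a(v_{\eps,x})$ and $a^\dagger(v_{\eps,x})$ preserve
positivity.

Let $W:=\min\{-V,\eps^{-1}\}+\phi(v_{\eps,x})$. As
$\|We^{-t\HH_{\rm f}}\|\le C_\eps(1+t^{-1/2})$, the Dyson series
\begin{equation}\label{eq:Dyson}
e^{-t(\HH_{\rm f}-W)}=\sum_{n\ge0}\int_{\tau_j>0,\ \sum\tau_j=t}
e^{-\tau_0\HH_{\rm f}}We^{-\tau_1\HH_{\rm f}}\cdots We^{-\tau_n\HH_{\rm f}}
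\,d\tau
\end{equation}
converges in norm. Every term preserves positivity, and its matrix elements
between positive vectors increase as $\eps$ decreases. By Appendix B the
left-hand side converges to $e^{-t\HH}$. So for $G,F\succeq0$ the number
$\langle G,e^{-t\HH}F\rangle$ is at least as large as any single contribution
to \eqref{eq:Dyson}.

Let $G,F\succeq0$ in $\cH_m$ have $G^{(j)}\ne0$ and $F^{(j')}\ne0$. Consider
the contribution in which $j'$ annihilation operators act on $F^{(j')}$ and
are followed by $j$ creation operators. All coefficients $k_l$ in Lemma
\ref{lem:kernels} are strictly positive. Hence the annihilations produce a
vector $f(q)e^{im\theta}\otimes\Omega$ with $0\le f\not\equiv0$, and the next
free evolution makes $f$ positive everywhere. Each creation then yields a
function all of whose coefficients with $\sum l_i=m$ are positive, and the
free evolution keeps this property. Thus $\langle G,e^{-t\HH}F\rangle>0$,
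which is the first claim. The second follows from the Perron--Frobenius
theorem \cite[Theorem XIII.44]{RS}.

For the last claim let $G:=e^{-\HH}F$, which is strictly positive. The
vectors $\Phi\in\cH_m$ whose coefficients are bounded in modulus by those of
$CG$, for some $C$, are dense. They satisfy
$\langle\Phi,e^{-t\HH}\Phi\rangle\le C^2\langle F,e^{-(t+2)\HH}F\rangle$.
Their spectral measures therefore have no mass below the support of the
spectral measure of $F$, and \eqref{eq:rate} follows.
\end{proof}

\section{Ordering of the Sector Energies}

\noindent For $\lambda>0$ and $m\ge0$ define the positive vectors
\begin{equation}\label{eq:F}
F_m:=z^me^{-\lambda r^2-x_3^2/4}\otimes\Omega\in\cH_m,\qquad
F_{-m}:=\bar z^{\,m}e^{-\lambda r^2-x_3^2/4}\otimes\Omega\in\cH_{-m},
\end{equation}
and let $Z_m(t):=\langle F_m,e^{-t\HH}F_m\rangle$ for $m\in\Z$. In this
section $m'=m\pm1$ with $|m'|=|m|+1$, and the signs $\pm$ and $\mp$ refer to
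this choice.

\begin{thm}\label{thm:compare}
Assume \textup{(F)} and \textup{(V)}. Let $\lambda>B/4$ and
$U:=\min\{\partial_rV,1\}$, where the derivative is taken almost everywhere.
Then
\begin{equation}\label{eq:compare}
\Big(2\lambda\pm\frac B2\Big)Z_{m'}(t)+\int_0^t\big\langle e^{-(t-s)\HH}F_m,\,
e^{\mp i\theta}U\,e^{-s\HH}F_{m'}\big\rangle\,ds\le2|m'|\,Z_m(t),
\end{equation}
and the integrand is nonnegative.
\end{thm}

\noindent With $P$ the momentum of the phonon field let
\[
K_j:=-i\partial_j-A_j+P_j\quad(j=1,2),\qquad K_\pm:=\mp iK_1-K_2 .
\]
For $a\in\R^2$ the unitary $T_a:=e^{-ia\cdot K}$ translates the electron and
all phonons by $a$ and multiplies by a phase. It commutes with $\Pi$, with
$d\Gamma(\omega)$ and with the interaction, and $T_a^*V(x)T_a=V(x+a)$.
Moreover $K_+K_-=K_1^2+K_2^2-B$. On the vacuum
$K_+=-2\partial_{\bar z}+\frac B2z$ and $K_-=2\partial_z+\frac B2\bar z$, so
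that
\begin{equation}\label{eq:ladder}
\pm K_\pm F_m=\Big(2\lambda\pm\frac B2\Big)F_{m'},\qquad
\pm K_\mp F_{m'}=2|m'|F_m-\Big(2\lambda\mp\frac B2\Big)r^2F_m .
\end{equation}

\begin{lem}\label{lem:Duhamel}
Let $V$ be bounded, and Lipschitz in $r$ uniformly in $x_3$. Then
\begin{align*}
\langle\pm K_\pm F_m,e^{-t\HH}F_{m'}\rangle
={}&\langle F_m,e^{-t\HH}(\pm K_\mp)F_{m'}\rangle\\
&-\int_0^t\big\langle e^{-(t-s)\HH}F_m,\,e^{\mp i\theta}(\partial_rV)\,
e^{-s\HH}F_{m'}\big\rangle\,ds .
\end{align*}
\end{lem}

\begin{proof}
Let $\HH_a$ be the Hamiltonian with potential $V(\cdot+a)$. Then
\[
\langle T_aF_m,e^{-t\HH}T_aF_{m'}\rangle=\langle F_m,e^{-t\HH_a}F_{m'}\rangle .
\]
Differentiate with respect to $a_j$ at $a=0$. The difference quotients of $V$
converge boundedly almost everywhere, so Duhamel's formula applies on the
right and gives
\[
i\langle K_jF_m,e^{-t\HH}F_{m'}\rangle-i\langle F_m,e^{-t\HH}K_jF_{m'}\rangle
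=-\int_0^t\big\langle e^{-(t-s)\HH}F_m,(\partial_jV)e^{-s\HH}F_{m'}\big\rangle ds.
\]
Add $\pm i$ times the identity for $j=2$ to the one for $j=1$, and use
$(\partial_1\pm i\partial_2)V=e^{\mp i\theta}\partial_rV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
The integrand is nonnegative by Theorem \ref{thm:PF}. For $V$ as in Lemma
\ref{lem:Duhamel} insert \eqref{eq:ladder} there. By Theorem \ref{thm:PF} one
has $\langle F_m,e^{-t\HH}r^2F_m\rangle\ge0$, and the integral decreases when
$\partial_rV$ is replaced by $U$. This gives \eqref{eq:compare}.

For bounded $V$ apply this to
$V_\delta:=\delta^{-1}\int_0^\delta V(r+s,x_3)\,ds$, which is nondecreasing
and Lipschitz in $r$. As $\delta\to0$ one has $V_\delta\to V$ and
$\min\{\partial_rV_\delta,1\}\to U$ boundedly almost everywhere, by
Lebesgue's differentiation theorem for monotone functions. The semigroups and
the multiplication operators then converge strongly, and \eqref{eq:compare}
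persists. Finally a general $V$ is approximated by $\max\{V,-n\}$. The
difference tends to zero in $L^{3/2}$, so the semigroups converge by Appendix
B, and the corresponding functions $U$ again converge almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By \eqref{eq:compare} $Z_{m'}(t)\le CZ_m(t)$ for all $t$, so $E_m\le E_{m'}$
by \eqref{eq:rate}. Simplicity within a sector is part of Theorem
\ref{thm:PF}.

Let $U\not\equiv0$ and let $E_{m'}$ be an eigenvalue of $\HH|_{\cH_{m'}}$.
Suppose that $E_m=E_{m'}=:E$. For $j=m,m'$ the vector $e^{-t(\HH-E)}F_j$
converges as $t\to\infty$ to the projection $G_j$ of $F_j$ onto
$\ker(\HH-E)$. By Theorem \ref{thm:PF} $G_j$ is strictly positive if $E$ is
an eigenvalue in $\cH_j$, and it vanishes otherwise. So $G_{m'}$ is strictly
positive. Since $Z_{m'}\le CZ_m$ gives $\|G_{m'}\|^2\le C\|G_m\|^2$, so is
$G_m$. Multiplying \eqref{eq:compare} by $t^{-1}e^{tE}$ and letting
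$t\to\infty$ yields
\[
\langle G_m,e^{\mp i\theta}U\,G_{m'}\rangle\le0 .
\]
But $e^{\mp i\theta}UG_{m'}$ is a non-zero positive vector in $\cH_m$, a
contradiction. Hence $E_m<E_{m'}$.

The components of a ground state in the sectors $\cH_m$ are eigenvectors with
eigenvalue $\inf\spec\HH=E_0$. By the strict inequality they vanish for
$m\ne0$, and in $\cH_0$ the eigenvalue is simple.
\end{proof}

\section{Bound States in Every Sector}

\noindent From now on $\HH$ is the Fr\"ohlich Hamiltonian \eqref{eq:H}, and
$\HH^\circ$ is the same operator with $\beta=0$. Let $\HH_\eps$ be obtained
from $\HH$ by replacing $v$ with $v_\eps$ and $\beta|x|^{-1}$ with
\begin{equation}\label{eq:Coulomb}
Y_\eps(x):=\frac{2\beta}{\sqrt\pi}\int_0^{1/\eps}e^{-u^2|x|^2}du .
\end{equation}
Then $\HH_\eps\to\HH$ in the sense of Appendix B. Its sector energies are
denoted $E_m^\eps$.

\begin{thm}\label{thm:bound}
Let $\beta>0$. Then $E_0$ is a simple, isolated eigenvalue of $\HH$, and
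\[
E_m<\min\{E_0+1,\Sigma_m\}\qquad\text{for all }m\in\Z .
\]
Furthermore $\Sigma_m=\Sigma$ for $m\ge0$, and $\Sigma_{-m}\to\Sigma+1$ as
$m\to\infty$.
\end{thm}

\noindent To profit from the Coulomb potential one needs states of the
unbound polaron which have almost minimal energy in their sector and stay
near the axis. Write $m_+:=\max\{m,0\}$.

\begin{lem}\label{lem:tight}
For $\gamma,\eta\in(0,1)$ there is an $L$ with the following property. If
$\Sigma_m\le\Sigma+1-\gamma$ and $\delta,R>0$, there are vectors
$\Phi_y\in\cH_m$, $y\in\R$, supported in $|x_3|\le R$ and such that
$\int\|\Phi_y\|^2dy=1$,
\[
\int\langle\Phi_y,\HH^\circ\Phi_y\rangle dy\le\Sigma_m+\delta+C_0R^{-2},\qquad
\int\big\|\one(r>L\sqrt{1+m_+})\Phi_y\big\|^2dy\le\eta .
\]
Here $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
It may be assumed that $\delta\le\gamma\eta/8$. Take $\lambda=B/4$ in
\eqref{eq:F}. By \eqref{eq:ladder} $K_+K_-F_m=2Bm_+F_m$. By Theorem
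\ref{thm:PF} the vector $\one(\HH^\circ\le\Sigma_m+\delta)F_m$ is non-zero;
let $\Phi$ be its normalization. Since $\HH^\circ$ commutes with $T_a$, and
by Appendix B,
\begin{equation}\label{eq:moments}
\|K_1\Phi\|^2+\|K_2\Phi\|^2=B(2m_++1),\qquad
\langle\Phi,(\Pi^2+\cN)\Phi\rangle\le C
\end{equation}
with $C$ independent of $m$ and $\delta$.

Let $\cN_>$ count the phonons with $|k|>\Lambda$, and let $\HH^\Lambda$ be
$\HH^\circ$ with the interaction restricted to $|k|\le\Lambda$. By Lemma
\ref{lem:LY} $\pm(\HH^\circ-\HH^\Lambda)\le o(1)(\HH^\circ+C)$ as
$\Lambda\to\infty$. The operator $\HH^\Lambda$ commutes with $\cN_>$. On
$\cH_m$ it is at least $\Sigma_m-o(1)$. Where $\cN_>\ge1$ it is at least
$\inf\spec\HH^\Lambda+1\ge\Sigma_m+\gamma-o(1)$. Therefore
\[
\gamma\,\|\one(\cN_>\ge1)\Phi\|^2\le\delta+o(1)
\]
uniformly in $m$ and $\delta$. Fix $\Lambda$ such that
$\|\one(\cN_>\ge1)\Phi\|^2\le\eta/4$.

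Where $\cN_>=0$ one has $|P_j|\le\Lambda\cN$. Moreover
\[
Bx_2=K_1-\Pi_1-P_1,\qquad -Bx_1=K_2-\Pi_2-P_2 .
\]
The operators within either identity commute strongly with one another and
with $\cN$ and $\cN_>$. Markov's inequality for their joint distribution and
\eqref{eq:moments} now give $\|\one(r>L\sqrt{1+m_+})\Phi\|^2\le\eta$ for some
$L$ independent of $m$ and $\delta$.

Finally fix a real $\zeta\in C_c^\infty(-1,1)$ with $\|\zeta\|_2=1$. Let
$\Phi_y$ be the vector $R^{-1/2}\zeta((x_3-y)/R)\Phi$ with the electron and
all phonons translated by $-y$ along the field. The IMS formula gives the
claim with $C_0=\|\zeta'\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
For $V=0$, $\lambda=B/4$ and $m\ge0$, Lemma \ref{lem:Duhamel} and
\eqref{eq:ladder} give $BZ_{m+1}=2(m+1)Z_m$. So $\Sigma_m=\Sigma$ for $m\ge0$
by \eqref{eq:rate}.

\smallskip
\noindent\textbf{Step 1} (Binding to the center). Suppose
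$\Sigma_m<\Sigma+1$. Lemma \ref{lem:tight} with $\eta=1/2$ yields
\[
E_m\le\int\langle\Phi_y,\HH\Phi_y\rangle dy
\le\Sigma_m+\delta+\frac{C_0}{R^2}-\frac{\beta}{2\sqrt{L^2(1+m_+)+R^2}} .
\]
Choosing $R$ large and then $\delta$ small gives $E_m<\Sigma_m$. In
particular $E_0<\Sigma$. By Corollary \ref{cor:HVZ} $E_0$ lies below the
essential spectrum, and by Theorem \ref{thm:general} it is simple. Let
$\Psi\in\cH_0$ be the normalized, strictly positive ground state.

\smallskip
\noindent\textbf{Step 2} (Binding of a phonon). Fix $m$ and let
$f=r^{|m|}e^{im\theta}e^{-|y|^2}$ be a one-phonon function. By Lemma
\ref{lem:kernels} the function $h_\eps(x):=\langle v_{\eps,x},f\rangle$ is
$e^{im\theta}$ times a positive function of $q$, which increases as $\eps$
decreases. It converges uniformly to a function $h$ of the same form, since
$\hat v\hat f\in L^1$.

For small $\eps$ the operator $\HH_\eps$ has a unique ground state
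$\Psi_\eps\in\cH_0$, and $\Psi_\eps\to\Psi$ in the form norm. The
finite-particle vectors in $D(\Pi^2)\otimes\cF$ are a core for $\HH_\eps$,
and on them $[a(f),\HH_\eps]=a(f)-\bar h_\eps$. Testing against this core
shows that $\Theta_\eps:=a^\dagger(f)\Psi_\eps\in\cH_m$ lies in the domain of
$\HH_\eps$ with
\[
(\HH_\eps-E_0^\eps-1)\Theta_\eps=-h_\eps\Psi_\eps .
\]
Using $\Theta_\eps$ as a trial state and letting $\eps\to0$,
\[
E_m\le E_0+1-\frac{\langle a^\dagger(f)\Psi,h\Psi\rangle}
{\|a^\dagger(f)\Psi\|^2}<E_0+1 .
\]
The last inequality holds because $a^\dagger(f)\Psi\succeq0$ is non-zero and
$h\Psi$ is strictly positive in $\cH_m$. If $\Sigma_m\ge\Sigma+1$, this gives
$E_m<\Sigma_m$ as well. Letting $\beta\to0$ shows also that
$\Sigma_m\le\Sigma+1$ for all $m$.

\smallskip
\noindent\textbf{Step 3} (Limit of the Landau levels). The sequence
$\Sigma_{-m}$ is nondecreasing by Theorem \ref{thm:general}. Suppose
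$\Sigma_{-m}\le\Sigma+1-\gamma$ for all $m\ge0$. Apply Lemma \ref{lem:tight}
with $\eta=\delta=C_0R^{-2}=\gamma/6$. For each $m$ a suitable choice of $y$
gives a unit vector $\Xi_m\in\cH_{-m}$, supported in $|x_3|\le R$, with
\begin{equation}\label{eq:contra}
\langle\Xi_m,(\HH^\circ-\Sigma)\Xi_m\rangle+\|\one(r>L)\Xi_m\|^2\le1-\gamma/2 .
\end{equation}
Choose a smooth partition $\chi^2+\tilde\chi^2=1$ with $\chi$ compactly
supported, $\chi=1$ on $\{r\le L,\ |x_3|\le R\}$, and
$|\nabla\chi|^2+|\nabla\tilde\chi|^2\le\gamma/4$. The $\Xi_m$ are
orthonormal. By the IMS formula and Theorem \ref{thm:compact} for
$\HH^\circ$, as $m\to\infty$,
\[
\langle\Xi_m,(\HH^\circ-\Sigma)\Xi_m\rangle\ge\|\chi\Xi_m\|^2-\frac\gamma4-o(1)
\ge1-\|\one(r>L)\Xi_m\|^2-\frac\gamma4-o(1).
\]
This contradicts \eqref{eq:contra}.
\end{proof}

\section{Gaussian Representation}

\begin{thm}\label{thm:Gauss}
Let $\beta\ge0$. The sequences $(E_m)_{m\ge0}$ and $(E_{-m})_{m\ge0}$ are
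concave. The energy $E_0$ is concave in $B^2$, and
\[
0\le E_0(B')-E_0(B)\le B'-B\qquad\text{for }0<B<B'.
\]
For $\beta>0$ the ground-state density has the form stated in Theorem
\ref{thm:main}\,\textup{(iv)}.
\end{thm}

\noindent Theorem \ref{thm:Gauss} will follow from Lemma \ref{lem:rep} and
Lemma \ref{lem:det}.

\subsection{Expansion in Gaussian integrals}

In this section $F_0:=p_1(\cdot,0)\otimes\Omega$, $F_m:=z^mF_0$ and
$F_{-m}:=\bar z^{\,m}F_0$ for $m\ge0$. Up to a constant these are the vectors
\eqref{eq:F} with $\lambda=b\coth B$. Let
$Z_m^\eps(T):=\langle F_m,e^{-T\HH_\eps}F_m\rangle$.

Expand $e^{-T\HH_\eps}$ as in \eqref{eq:Dyson} with
$W=Y_\eps+\phi(v_{\eps,x})$, and evaluate the vacuum expectation by Wick's
theorem. A term is specified by times $0=t_0<t_1<\dots<t_{n+1}=T$ and by a
collection of disjoint pairs $i<j$ in $\{1,\dots,n\}$. The electron positions
$x^0,\dots,x^{n+1}$ are joined by kernels $p_{\tau_j}(x^j,x^{j+1})$ with
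$\tau_j=t_{j+1}-t_j$. An unpaired index contributes $Y_\eps(x^j)$, and a pair
contributes $e^{-(t_j-t_i)}$ times
\[
\langle v_{\eps,x^i},v_{\eps,x^j}\rangle=\iint_{s,s'>\eps}
\Big(\frac{\pi}{s+s'}\Big)^{3/2}e^{-|x^i-x^j|^2/4(s+s')}\sigma(ds)\sigma(ds').
\]
Insert this formula and \eqref{eq:Coulomb}. Let $\xi$ collect the times, the
pairs and the widths of all Gaussians. The product of the Gaussians is
$e^{-\mathfrak q_\xi}$, where
\[
\mathfrak q_\xi(x)=\sum_{j\ \rm unpaired}\kappa_j|x^j|^2
+\sum_{\rm pairs}\kappa_{ij}|x^i-x^j|^2,\qquad\kappa_j,\kappa_{ij}>0 .
\]
The remaining factors define a positive measure $\mu_T(d\xi)$, which does not
depend on $B$ and has mass at most
$\exp(T\|Y_\eps\|_\infty+T^2\|v_\eps\|_2^2/2)$. Put $x^{-1}=x^{n+2}=0$ and
$\tau_{-1}=\tau_{n+1}=1$. Then for $m\ge0$
\begin{equation}\label{eq:expansion}
Z_m^\eps(T)=\int\mu_T(d\xi)\int(\bar z_0z_{n+1})^m\,e^{-\mathfrak q_\xi(x)}
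\prod_{j=-1}^{n+1}p_{\tau_j}(x^j,x^{j+1})\,dx^0\cdots dx^{n+1},
\end{equation}
and for $Z_{-m}^\eps$ the first factor is $(z_0\bar z_{n+1})^m$. The
integrals converge absolutely because $|p_t|$ is bounded by the free heat
kernel.

By \eqref{eq:Mehler} the inner integral is Gaussian. With
$c_j:=b\coth B\tau_j$, minus the transverse part of its exponent is
\begin{equation}\label{eq:M}
\sum_{i,j=0}^{n+1}z_iM_{ij}\bar z_j:=\sum_{j=-1}^{n+1}\Big[c_j|z_j-z_{j+1}|^2
-b(z_j\bar z_{j+1}-\bar z_jz_{j+1})\Big]+\mathfrak q_\xi(z).
\end{equation}
The longitudinal part is given by the real symmetric matrix $Q>0$ obtained
from \eqref{eq:M} by setting $b=0$ and $c_j=1/(4\tau_j)$. It does not depend
on $B$. Since $c_j\ge1/(4\tau_j)$,
\begin{equation}\label{eq:MQ}
\tfrac12(M+M^{\mathsf T})\ge Q>0 .
\end{equation}

The matrix $M$ is real. Consider the directed multigraph on
$\{0,\dots,n+1\}\cup\{*\}$, where both $-1$ and $n+2$ stand for the root $*$.
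Its edges and their weights are
\begin{align*}
&j\to j+1\ \text{ with weight }c_j+b\qquad(0\le j\le n+1),\\
&j+1\to j\ \text{ with weight }c_j-b\qquad(-1\le j\le n),
\end{align*}
together with $i\to j$ and $j\to i$ of weight $\kappa_{ij}$ for each pair,
and $j\to*$ of weight $\kappa_j$ for each unpaired $j$. All weights are
positive. Reading off \eqref{eq:M}, the entry $M_{ii}$ is the total weight of
the edges leaving $i$, and $-M_{ij}$ is the total weight of the edges from
$i$ to $j\ne i$. So $M$ is the Laplacian of this graph with the root deleted.

\begin{lem}\label{lem:rep}
The matrix $G:=M^{-1}$ has nonnegative entries, and $G_{jj}\le(Q^{-1})_{jj}$.
With
\[
D_\xi(B):=\det M\prod_{j=-1}^{n+1}\frac{4\sinh B\tau_j}{B}
\]
there is a positive measure $\nu_T$, independent of $B$, such that for
$m\ge0$
\begin{equation}\label{eq:momentsG}
Z_m^\eps(T)=m!\int\frac{(G_{0,n+1})^m}{D_\xi(B)}\,\nu_T(d\xi),\qquad
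Z_{-m}^\eps(T)=m!\int\frac{(G_{n+1,0})^m}{D_\xi(B)}\,\nu_T(d\xi).
\end{equation}
\end{lem}

\begin{proof}
Write $M=d\,(1-S)$ with $d$ the diagonal of $M$. Then $S$ is the transition
matrix of a finite Markov chain killed at the root. The root can be reached
from every vertex, so $G=\sum_{k\ge0}S^kd^{-1}$ converges and has nonnegative
entries. For $\zeta=Ge_j$, by \eqref{eq:MQ} and the Cauchy--Schwarz
inequality,
\[
G_{jj}=\zeta^{\mathsf T}M\zeta\ge\zeta^{\mathsf T}Q\zeta
\ge\frac{\zeta_j^2}{(Q^{-1})_{jj}}=\frac{G_{jj}^2}{(Q^{-1})_{jj}} .
\]
Furthermore for $a,a'\in\mathbb C^{n+2}$
\begin{equation}\label{eq:gauss}
\int_{\mathbb C^{n+2}}e^{-z^{\mathsf T}M\bar z+z^{\mathsf T}a+a'^{\mathsf T}\bar z}\,dz
=\frac{\pi^{n+2}}{\det M}\,e^{a'^{\mathsf T}Ga}.
\end{equation}
This is standard for positive Hermitian $M$, and it extends by analyticity to
all matrices with positive definite Hermitian part. Differentiating in $a$
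and $a'$ evaluates the transverse integral in \eqref{eq:expansion}. The
longitudinal integral and the numerical constants are absorbed into $\nu_T$.
\end{proof}

\subsection{Dependence on the magnetic field}

\begin{lem}\label{lem:det}
For every $\xi$ there are a non-zero positive measure $\varrho$ on
$[-T-2,T+2]$ and numbers $y_k>0$, all independent of $B$, such that
\[
D_\xi(B)=\int e^{Bs}\varrho(ds)=D_\xi(0)\prod_k\Big(1+\frac{B^2}{y_k}\Big).
\]
\end{lem}

\begin{proof}
By Tutte's matrix-tree theorem \cite{Tu}, $\det M$ is the sum, over the
spanning trees directed toward $*$, of the products of the edge weights. A
tree contains at most one of the two edges with weights $c_j\pm b$. Now
\[
(c_j\pm b)\,\frac{4\sinh B\tau_j}{B}=e^{\pm B\tau_j},\qquad
\frac{4\sinh B\tau_j}{B}=2\int_{-\tau_j}^{\tau_j}e^{Bs}ds .
\]
So in the contribution of a tree to $D_\xi$ each $j$ supplies the Laplace
transform of a positive measure on $[-\tau_j,\tau_j]$. The other weights are
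independent of $B$, and $\sum\tau_j=T+2$. This proves the first formula,
which extends $D_\xi$ to an entire function of exponential type. It is even
because $B\mapsto-B$ transposes $M$.

Let $\operatorname{Re}B>0$ and divide \eqref{eq:M} by $B$. The coefficients
$c_j/B=\frac14\coth B\tau_j$ and $1/B$ have positive real part, and the terms
containing $b$ become purely imaginary. So $M$ is invertible and
$D_\xi(B)\ne0$. Hence $y\mapsto D_\xi(\sqrt y)$ is an entire function of
order at most $1/2$ whose zeros are all negative. The product formula follows
from Hadamard's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gauss}]
By \eqref{eq:momentsG} and the Cauchy--Schwarz inequality both sequences
$m\mapsto Z^\eps_{\pm m}(T)/m!$ are log-convex. By Lemma \ref{lem:det} the
function $1/D_\xi(B)$ is nonincreasing in $B>0$ and log-convex in $B^2$,
while $e^{B(T+2)}/D_\xi(B)$ is nondecreasing. These three properties are
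preserved by integration against $\nu_T$, so they hold for $Z_0^\eps(T)$.
Let $\eps\to0$ at fixed $T$, and then let $T\to\infty$ using \eqref{eq:rate}.
This proves the statements about the energies.

Let $\beta>0$ and let $\eps$ be small. Then $\HH_\eps$ has a unique ground
state $\Psi_\eps$, and $\langle F_0,\Psi_\eps\rangle\ne0$. Thus
\[
\langle\Psi_\eps,e^{ik\cdot x}\Psi_\eps\rangle=\lim_{T\to\infty}
\frac{\langle F_0,e^{-T\HH_\eps}e^{ik\cdot x}e^{-T\HH_\eps}F_0\rangle}
{Z_0^\eps(2T)} .
\]
The numerator has the expansion \eqref{eq:expansion} on $[0,2T]$ with one
additional vertex $j$ at time $T$, which carries the factor
$e^{ik\cdot x^j}$ and no Gaussian. The proof of Lemma \ref{lem:rep} is
unchanged. By \eqref{eq:gauss} the quotient is an average of
\[
\exp\left(-\tfrac14G_{jj}(k_1^2+k_2^2)-\tfrac14(Q^{-1})_{jj}k_3^2\right)
\]
with respect to a probability measure. It is therefore of the form
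$\int e^{-s(k_1^2+k_2^2)-s'k_3^2}d\varpi$ with $\varpi$ a probability measure
on $\{0\le s\le s'\}$. By the continuity theorem for Laplace transforms this
form is preserved under pointwise limits that are continuous at $k=0$. Taking
$T\to\infty$ and then $\eps\to0$, the Fourier transform of $\|\Psi\|_\cF^2$
is of this form. Finally $\varpi(\{s=0\})=0$, because the distribution of the
electron gives no mass to the axis.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Theorem \ref{thm:general} and Theorem \ref{thm:bound},
and part (iv) from Theorem \ref{thm:Gauss}. The statements on the unbound
polaron are contained in the same three theorems.

By Theorem \ref{thm:bound} and Corollary \ref{cor:HVZ} each $E_m$ lies below
the essential spectrum of $\HH|_{\cH_m}$. By Theorem \ref{thm:general} it is
simple, and both sequences in (ii) are strictly increasing. They are concave
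by Theorem \ref{thm:Gauss}. The corresponding eigenvectors are orthonormal,
so Corollary \ref{cor:HVZ} and Theorem \ref{thm:bound} give
\[
\lim_{m\to\infty}E_m=\min\{E_0+1,\Sigma\},\qquad
\lim_{m\to\infty}E_{-m}=E_0+1 .
\]
The first limit is an accumulation point of eigenvalues. By Corollary
\ref{cor:HVZ} it is therefore the bottom of the essential spectrum.

A dilation of the electron and phonon coordinates by $\sqrt B$ preserves
$\cH_m$ and transforms $\HH$ into
\[
B\,\Pi^2-\beta\sqrt B\,|x|^{-1}+\cN-\sqrt\alpha\,B^{1/4}\phi(v_x),
\]
where now $\Pi$ and $v$ are those for $B=1$ and $\alpha=1$. These forms have
a common domain and depend linearly on the three coefficients. The resolvent
is thus jointly analytic in the coefficients, by a Neumann series. So is
every simple isolated eigenvalue in a sector, by the Riesz formula. This
completes (ii).

In (iii) only the strictness remains. A monotone analytic function is either
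strictly monotone or constant. By \cite[Theorem 2.1]{Gh}
\[
E_0=B-\frac{\alpha^2+6\alpha\beta+12\beta^2}{48}(\ln B)^2
+\mathcal O\big((\ln B)^{3/2}\big)\qquad\text{as }B\to\infty,
\]
so neither $E_0$ nor $B-E_0$ is constant.
\end{proof}

\appendix

\section{Compactness of Localized Sequences}

\noindent Here $\HH$ is given by \eqref{eq:H} with $\beta\ge0$. The arguments
are of a standard type, cf. \cite{GLL}.

\begin{thm}\label{thm:compact}
Let $\chi\in C_c^\infty(\R^3)$. If $\Psi_j\rightharpoonup0$ and
$\langle\Psi_j,\HH\Psi_j\rangle$ is bounded, then
\[
\liminf_{j\to\infty}\,\langle\chi\Psi_j,(\HH-E_0-1)\chi\Psi_j\rangle\ge0 .
\]
\end{thm}

\begin{proof}
By Appendix B the numbers $\langle\chi\Psi_j,(\Pi^2+\cN)\chi\Psi_j\rangle$
are bounded, and it suffices to prove the claim for $\HH_\eps$ and
$E_0^\eps$. The set $\{v_{\eps,x}:x\in\operatorname{supp}\chi\}$ is compact
in $L^2(\R^3)$. Given $\eta>0$ there is thus a finite-rank orthogonal
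projection $p$ with $\|(1-p)v_{\eps,x}\|_2\le\eta$ on
$\operatorname{supp}\chi$. Let $\HH'$ be $\HH_\eps$ with $v_{\eps,x}$
replaced by $pv_{\eps,x}$. The expectations of $\HH'$ and $\HH_\eps$ in
$\chi\Psi_j$ differ by $\mathcal O(\eta)$, uniformly in $j$.

Factorize $\cF=\cF(pL^2)\otimes\cF((1-p)L^2)$ and let $\cN'$ be the number
operator of the second factor. Then $\HH'=\mathfrak h\otimes1+1\otimes\cN'$,
where $\mathfrak h$ is the compression of $\HH_\eps$ to $\{\cN'=0\}$. Hence
$\mathfrak h\ge E_0^\eps$ and
\[
\HH'\ge E_0^\eps+1-\one(\cN'=0).
\]
The vectors $\one(\cN'=0)\chi\Psi_j$ have compact support and bounded
$H^1$-norm in $x$. They involve finitely many modes and have bounded mean
phonon number. By the Rellich--Kondrashov theorem they tend to zero in norm.
Now let $\eta\to0$.
\end{proof}

\begin{cor}\label{cor:HVZ}
Let $\Psi_j\rightharpoonup0$ be unit vectors. Then
\[
\liminf_{j\to\infty}\,\langle\Psi_j,\HH\Psi_j\rangle\ge\min\{E_0+1,\Sigma\}.
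\]
If $\Psi_j\in\cH_{m_j}$, then $\Sigma$ may be replaced by
$\liminf\Sigma_{m_j}$. In particular
\[
\inf\spec_{\rm ess}\HH\ge\min\{E_0+1,\Sigma\},\qquad
\inf\spec_{\rm ess}\left(\HH|_{\cH_m}\right)\ge\min\{E_0+1,\Sigma_m\}.
\]
\end{cor}

\begin{proof}
It may be assumed that the energies are bounded. Take a smooth radial
partition $\chi^2+\tilde\chi^2=1$ on the scale $R\ge1$, with $\chi=1$ for
$|x|\le R$ and $\chi=0$ for $|x|\ge2R$. It preserves the sectors, and by the
IMS formula $\HH\ge\chi\HH\chi+\tilde\chi\HH^\circ\tilde\chi-C/R$. Apply
Theorem \ref{thm:compact} to the first term and the definition of $\Sigma$ or
$\Sigma_{m_j}$ to the second, and let $R\to\infty$. The last statement
follows from Weyl's criterion.
\end{proof}

\section{Bound on the Electron-Phonon Interaction}

\noindent Assume (F) and (V), and recall
$\HH_{\rm f}=\Pi^2+d\Gamma(\omega)$. The following is the commutator estimate
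of Lieb and Yamazaki \cite{LY}.

\begin{lem}\label{lem:LY}
One has $\pm\phi(f_x)\le C\|f\|_*(\HH_{\rm f}+1)$. The forms $\phi(v_x)$ and
$V$ are infinitesimally bounded with respect to $\HH_{\rm f}$.
\end{lem}

\begin{proof}
The part of $\hat f$ with $|k|\le1$ is controlled by
\begin{equation}\label{eq:standard}
\|a(f_x)\Psi\|\le\|\omega^{-1/2}\hat f\|_2\,\|d\Gamma(\omega)^{1/2}\Psi\|.
\end{equation}
For $\hat f$ supported in $|k|>1$ let $\hat g_j:=k_j|k|^{-2}\hat f$. Then
$a(f_x)=\sum_j[\Pi_j,a(g_{j,x})]$, and this identity defines the form when
$f\notin L^2$. By (F) $\omega$ is nondecreasing in $|k|$, so it is bounded
below by a positive constant on $|k|>1$. Hence
\begin{align*}
|\langle\Psi,a(f_x)\Psi\rangle|
&\le\sum_j\|\Pi_j\Psi\|\left(\|a(g_{j,x})\Psi\|+\|a^\dagger(g_{j,x})\Psi\|\right)\\
&\le C\|f\|_*\|\Pi\Psi\|\,\|(d\Gamma(\omega)+1)^{1/2}\Psi\|.
\end{align*}
The part of $\hat v$ with $|k|\le\Lambda$ is infinitesimally bounded by
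\eqref{eq:standard}, and the remainder has small norm $\|\cdot\|_*$ for large
$\Lambda$. For $V$ use the Sobolev and diamagnetic inequalities.
\end{proof}

\noindent Thus \eqref{eq:Hgen} defines a self-adjoint operator with the form
domain of $\HH_{\rm f}$, and $\HH_{\rm f}\le2\HH+C$. Suppose
$\|v_n-v\|_*\to0$ and $V_n-V\to0$ in $L^{3/2}+L^\infty$, with $v_n$ and $V_n$
axially symmetric. Then the corresponding Hamiltonians satisfy
\[
\pm(\HH_n-\HH)\le o(1)\,(\HH_{\rm f}+1).
\]
Consequently the resolvents and the semigroups converge in norm, and the
sector energies converge. If the ground state of $\HH$ is simple and
isolated, then so is that of $\HH_n$ for large $n$. With suitable phases
these ground states converge in norm. Since their energies converge too, they
converge in the form norm.

\end{document}
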